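\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathbb F_2}

\title[EPPA for reducts of the random graph: a short proof]{A Short Proof of the EPPA Classification\\ for Reducts of the Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\emergencystretch}{3em}

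\begin{abstract}
We give a short, self-contained proof of the classification of EPPA and
coherent EPPA for the reducts of the random graph, due to Brenner, Hubi\v{c}ka
and Kone\v{c}n\'y. The negative cases follow from the parity of a single set of
vertices, and the positive cases from one lemma on alternating forms. The
coherent EPPA-witness obtained for a two-graph on $n$ vertices has $4^{n-1}$
vertices, whereas the original one has doubly exponential size.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial automorphism} of a finite structure $A$ is an isomorphism
between two of its induced substructures. A finite structure $B$ is an
\emph{EPPA-witness} for $A$ if $A$ is an induced substructure of $B$ and each
partial automorphism $p$ of $A$ has an extension $\Phi(p)\in\Aut(B)$. The
witness is \emph{coherent} if the extensions can be selected so that
\[
 \Phi(q\circ p)=\Phi(q)\Phi(p)
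\]
whenever the range of $p$ equals the domain of $q$. A class has the
\emph{extension property for partial automorphisms} (\emph{EPPA}) if it contains
an EPPA-witness for each of its members, and \emph{coherent EPPA} if it contains
a coherent one.

The subject began with Hrushovski's theorem that graphs have EPPA~\cite{Hru}.
Siniora and Solecki~\cite{SS} showed that coherent witnesses exist for graphs
and many other structures, and used them to find dense locally finite subgroups
of automorphism groups.

By a theorem of Thomas~\cite{Tho}, the countable random graph has five reducts
up to interdefinability. Two of them involve \emph{two-graphs}, the $3$-uniform
hypergraphs with an even number of hyperedges inside each set of four vertices.
The five corresponding classes of finite structures are:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt,topsep=3pt,leftmargin=2.2em]
\item $\cG$, graphs;
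\item $\cS$, sets;
\item $\cT$, two-graphs;
\item $\cG^\pm$, graphs modulo global complementation: of a graph one remembers
only the equivalence relation on pairs of vertices ``both are edges or both are
non-edges'';
\item $\cT^\pm$, two-graphs modulo global complementation: of a two-graph one
remembers only the analogous equivalence relation on triples.
\end{enumerate}

Evans, Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{EHKN} established
EPPA for $\cT$, leaving open its coherence as well as EPPA for $\cG^\pm$ and
$\cT^\pm$. Brenner, Hubi\v{c}ka and Kone\v{c}n\'y recently settled all three
problems. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Brenner, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK}]\label{thm:main}
The classes $\cG$, $\cS$ and $\cT$ have coherent EPPA, and hence EPPA. The
classes $\cG^\pm$ and $\cT^\pm$ have neither property.
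\end{theorem}

Section~\ref{sec:graphs} treats $\cG^\pm$. It keeps the six-vertex example
of~\cite{BHK}, but replaces the argument about fixed points of a coset of a
stabiliser by a parity count. In Section~\ref{sec:twographs} we show that a
symplectic space over $\F$ is a coherent witness for a two-graph, with affine
maps as the extensions. Section~\ref{sec:complementing} deals with $\cT^\pm$ by
adding a root, as in~\cite{BHK}, and completes the proof. No earlier result on
EPPA is used. Section~\ref{sec:conclusion} records two by-products.

\section{Graphs modulo global complementation}\label{sec:graphs}

Call an injective partial map on the vertices of a graph \emph{complementing}
if it takes edges to non-edges and non-edges to edges. Following~\cite{BHK}, let
$A_6$ be the graph on $\{1,\dots,6\}$ with edges
\[
 12,\ 13,\ 34,\qquad 15,\ 35,\qquad 26,\ 46.
\]
Let $S=\{1,2,3,4\}$. For $v\in\{5,6\}$, let $p_v$ be the permutation of
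$S\cup\{v\}$ which fixes $v$ and acts on $S$ as the cycle $(1\,2\,3\,4)$. This
cycle exchanges the edges $12,13,34$ with the non-edges $23,24,14$, and it
exchanges $\{1,3\}$ with $\{2,4\}$. So $p_5$ and $p_6$ are complementing.

The next proof rests on a familiar observation about self-complementary graphs
(cf.~\cite{Sac}): a vertex fixed by a complementing permutation is adjacent to
exactly half of the other vertices.

\begin{proposition}\label{prop:parity}
If $A_6$ is an induced subgraph of a finite graph $B$, then $p_5$ and $p_6$
cannot both extend to complementing permutations of $B$.
\end{proposition}

\begin{proof}
Suppose that $g_5$ and $g_6$ are such extensions. Let $W$ be the set of vertices
of $B$ outside $S$ whose neighbourhood in $S$ is exactly $\{1,3\}$. Then $5\in
W$ and $6\notin W$.

Fix $v\in\{5,6\}$. For $w\in W$, the vertex $g_v(w)$ lies outside $S$, and its
neighbours in $S$ are the images of the non-neighbours $2,4$ of $w$, namely $3$
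and $1$. Thus $g_v$ permutes $W$. As it fixes $v$, it permutes
$W\setminus\{v\}$, exchanging the neighbours of $v$ in this set with the
non-neighbours. Hence $|W\setminus\{v\}|$ is even. Taking $v=5$ and $v=6$, we
find that $|W|-1$ and $|W|$ are both even, which is absurd.
\end{proof}

\begin{corollary}\label{cor:graphs}
EPPA fails for $\cG^\pm$.
\end{corollary}

\begin{proof}
Modulo complementation, $p_5$ and $p_6$ are partial automorphisms of $A_6$.
Given an EPPA-witness, represent it by the graph $B$ in which $12$ is an edge,
so that $A_6$ is an induced subgraph of $B$. An automorphism extending $p_v$
takes $12$ to $23$, and therefore swaps the two classes of pairs. This
contradicts Proposition~\ref{prop:parity}.
\end{proof}

\section{Coherent EPPA for two-graphs}\label{sec:twographs}

The proof in~\cite{BHK} builds a witness from valuation functions and shows that
partial automorphisms extend. It then lifts the automorphism group of each
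substructure by repeating its action on blocks, and applies a criterion for
coherence from~\cite{BCHK}. We instead use the classical symplectic two-graphs
(see Seidel~\cite{Sei}), which are invariant under translations. A partial
automorphism then has a canonical linear part, and only this part has to be
extended.

Two other works are close to our argument. Yang, Boja\'nczyk and
Klin~\cite{YBK} approximate the random graph by finite symplectic spaces.
Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il~\cite[Theorem~4.3]{BHJN} prove
coherent EPPA for bilinear pairings between two $\F$-spaces, by doubling the
dimension and extending maps by the identity on an orthogonal complement.
Lemma~\ref{lem:linear} is the counterpart of their result for an alternating
form, and we claim no novelty for that device.

By a \emph{space} we mean a finite vector space over $\F$ with a bilinear form
$\omega$ which is alternating, that is, $\omega(v,v)=0$ for all $v$. Such a form
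is symmetric. An \emph{isometry} is a linear bijection preserving the form, and
$\perp$ denotes the orthogonal direct sum. A space is \emph{nondegenerate} if no
nonzero vector is orthogonal to all of it. Let $H$ be the plane with a basis
$a,b$ such that $\omega(a,b)=1$. We need one textbook fact: if a space $M$ and
its subspace $N$ are both nondegenerate, then
\begin{equation}\label{eq:split}
 M=N\perp N^\perp\quad\text{and}\quad N^\perp\cong H^k,
 \qquad\text{where }2k=\dim M-\dim N
\end{equation}
and $H^k$ is the orthogonal sum of $k$ copies of $H$. (The first equality holds
since $N\cap N^\perp=0$ and $\dim N^\perp\ge\dim M-\dim N$. It makes $N^\perp$
nondegenerate. Every nonzero nondegenerate space contains a copy of $H$, which
splits off in the same way.)

\subsection*{Witness construction}
For a space $V$ with dual $V^*$, define a space $\widehat V=V\oplus V^*$ by
\[
 \omega\bigl((u,f),(v,g)\bigr)=\omega(u,v)+f(v)+g(u).
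\]
We identify $V$ with the subspace $V\oplus0$. The space $\widehat V$ is
nondegenerate: if $(u,f)$ is orthogonal to every $(0,g)$ then $u=0$, and if it
is also orthogonal to every $(v,0)$ then $f=0$. An isometry $\varphi\colon U\to
U'$ of spaces extends to the isometry
\[
 \widehat\varphi\colon\widehat U\to\widehat{U'},\qquad
 \widehat\varphi(u,f)=(\varphi(u),f\circ\varphi^{-1}),
\]
and the assignment $\varphi\mapsto\widehat\varphi$ respects composition.

\begin{lemma}\label{lem:linear}
Let $V$ be a space. Each isometry $\varphi$ between subspaces of $V$ can be
extended to an isometry $\Psi(\varphi)$ of $\widehat V$ in such a way that
$\Psi(\psi\circ\varphi)=\Psi(\psi)\Psi(\varphi)$ whenever the range of $\varphi$
equals the domain of $\psi$.
\end{lemma}

\begin{proof}
Let $U$ be a subspace of $V$ of codimension $k$, and pick a linear map $r\colon
V\to U$ which is the identity on $U$. The map $(u,f)\mapsto(u,f\circ r)$ is an
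isometry from $\widehat U$ onto a subspace of $\widehat V$ of codimension $2k$,
and it fixes $U$ pointwise. Since $\widehat U$ and $\widehat V$ are
nondegenerate, \eqref{eq:split} extends it to an isometry
\[
 \iota_U\colon\widehat U\perp H^k\longrightarrow\widehat V.
\]
Fix one such $\iota_U$ for every $U$. If $\varphi\colon U\to U'$ is an isometry
between subspaces of codimension $k$, set
\[
 \Psi(\varphi)=\iota_{U'}\circ(\widehat\varphi\oplus\id_{H^k})\circ\iota_U^{-1}.
\]
This isometry extends $\varphi$, because $\iota_U$ and $\iota_{U'}$ fix $U$ and
$U'$ pointwise, respectively. In a product $\Psi(\psi)\Psi(\varphi)$ the inner
factors $\iota_{U'}^{-1}$ and $\iota_{U'}$ cancel, leaving
$\Psi(\psi\circ\varphi)$.
\end{proof}

We make $\widehat V$ into a hypergraph by letting three distinct vectors
$u,v,w$ form a hyperedge when the quantity
\begin{equation}\label{eq:t}
 t(u,v,w)=\omega(u,v)+\omega(u,w)+\omega(v,w)=\omega(u+v,u+w)
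\end{equation}
equals $1$. The first expression shows that this is a two-graph, since each pair
in a four-element set lies in two of its triples. The second shows that
translations, as well as isometries, are automorphisms of this two-graph.

\subsection*{Extending partial automorphisms}
It remains to place a given two-graph in $\widehat V$ as an affinely independent
set.

\begin{theorem}\label{thm:twographs}
Every two-graph $A$ on $n\ge1$ vertices has a coherent EPPA-witness in $\cT$
with $4^{n-1}$ vertices.
\end{theorem}

\begin{proof}
Name one vertex of $A$ by $0$, and let $V$ be the vector space over $\F$ which
has this vertex as its zero and the other $n-1$ vertices as a basis. For basis
vectors $x,y$, let $\omega(x,y)=1$ exactly when $\{0,x,y\}$ is a hyperedge of
$A$. This defines an alternating form on $V$. The two-graphs $A$ and $\widehat
V$ agree on the triples of $A$ containing $0$, as $t(0,x,y)=\omega(x,y)$. By the
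parity condition on $\{0,x,y,z\}$, they also agree on every other triple
$\{x,y,z\}$ of $A$. So $A$ is an induced substructure of $\widehat V$, and
$|\widehat V|=4^{n-1}$.

For a nonempty set $D$ of vertices of $A$, let $U_D$ be the span of
$\{x+y:x,y\in D\}$. The vertices of $A$ are affinely independent, so for any
$d\in D$ the vectors $d+x$ with $x\in D\setminus\{d\}$ form a basis of $U_D$.
Consequently a partial automorphism $p\colon D\to E$ of $A$ determines a unique
linear bijection
\[
 \vec p\colon U_D\to U_E\qquad\text{with}\qquad
 \vec p(x+y)=p(x)+p(y)\quad\text{for all }x,y\in D,
\]
and $p\mapsto\vec p$ respects composition. Moreover $\vec p$ is an isometry,
since by~\eqref{eq:t}, for distinct $d,x,y\in D$,
\[
 \omega(d+x,d+y)=t(d,x,y)=t\bigl(p(d),p(x),p(y)\bigr)
 =\omega\bigl(\vec p(d+x),\vec p(d+y)\bigr).
\]

Take $\Psi$ from Lemma~\ref{lem:linear}, choose $d\in D$, and define
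\[
 \Phi(p)(v)=p(d)+\Psi(\vec p)(d+v)\qquad(v\in\widehat V).
\]
Being composed of translations and an isometry, $\Phi(p)$ is an automorphism of
the two-graph $\widehat V$. It sends each $x\in D$ to $p(d)+p(d)+p(x)=p(x)$. If
$q$ is a partial automorphism with domain $E$, then the affine maps
$\Phi(q)\Phi(p)$ and $\Phi(q\circ p)$ have the same linear part by
Lemma~\ref{lem:linear}, and they agree at $d$. They are therefore equal.
Finally, we extend the empty map by the identity.
\end{proof}

\section{Two-graphs modulo global complementation}\label{sec:complementing}

The last class is handled by the rooting idea of~\cite{BHK}, which we only need
for the graph $A_6$.

\begin{corollary}\label{cor:twographs}
EPPA fails for $\cT^\pm$.
\end{corollary}

\begin{proof}
Add an isolated vertex $*$ to $A_6$, and let $A$ be the two-graph whose
hyperedges are the triples containing an odd number of edges. Extend $p_5$ and
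$p_6$ by fixing $*$. In a triple from its domain, $p_v$ reverses the adjacency
of one pair if the triple contains $*$, and of all three pairs otherwise. So it
exchanges hyperedges with non-hyperedges, and is a partial automorphism of $A$
modulo complementation.

Given an EPPA-witness in $\cT^\pm$, represent it by the two-graph $C$ in which
$\{*,1,2\}$ is a hyperedge, so that $C$ induces $A$. Let $B$ be the graph on the
vertices of $C$ other than $*$ in which $xy$ is an edge when $\{*,x,y\}$ is a
hyperedge. Then $A_6$ is an induced subgraph of $B$. An automorphism extending
$p_v$ takes $\{*,1,2\}$ to $\{*,2,3\}$, so it swaps the two classes of triples.
As it fixes $*$, it restricts to a complementing permutation of $B$. This
contradicts Proposition~\ref{prop:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollaries~\ref{cor:graphs} and~\ref{cor:twographs} give the negative cases.
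Theorem~\ref{thm:twographs} covers $\cT$, the empty two-graph being its own
witness.

For a graph $A$, let $V$ have the vertices of $A$ as a basis, with $\omega$
given by the adjacency matrix. Join $u,v\in\widehat V$ by an edge when
$\omega(u,v)=1$. The resulting graph induces $A$, and isometries of $\widehat V$
are automorphisms of it. Partial automorphisms of $A$ extend linearly to
isometries between subspaces of $V$, compatibly with composition. By
Lemma~\ref{lem:linear}, the graph $\widehat V$ is a coherent EPPA-witness for
$A$. For $\cS$, apply this to an edgeless graph and forget the edges of the
witness.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{The size of the witnesses}
For a two-graph on $n$ vertices, the coherent witness of~\cite{BHK} has
$N2^{N-1}$ vertices, where $N=\operatorname{lcm}(1,\dots,n)$. This is doubly
exponential in $n$, while the bound in Theorem~\ref{thm:twographs} is singly
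exponential.

Exponential size cannot be avoided, by the argument used for graphs
in~\cite{BCHK}. Take a set $I$ of size $n-2$ and two more vertices $*$ and $v$.
Join $v$ to $k=\lfloor(n-2)/2\rfloor$ vertices of $I$, and form the two-graph of
triples containing an odd number of edges. Every permutation of $I\cup\{*\}$
fixing $*$ is a partial automorphism. In a witness, each $k$-subset of $I$
therefore has the form $\{x\in I:\{*,x,w\}\text{ is a hyperedge}\}$ for some
image $w$ of $v$. So there are at least $\binom{n-2}{k}$ vertices.

\subsection{Equivalence relations with boundedly many classes}
Counting modulo $m$ in place of modulo $2$ also shortens the proof of a further
result of~\cite{BHK}.

\begin{proposition}[\cite{BHK}]
Let $r,m\ge2$. EPPA fails for finite sets carrying an equivalence relation with
at most $m$ classes on their $r$-element subsets, and likewise on their
injective $r$-tuples.
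\end{proposition}

\begin{proof}
We begin with a cyclic colouring, as in~\cite{BHK}. Let $S=\mathbb Z_{m\cdot
r!}$. A set $Y\subseteq S$ with $1\le|Y|\le r$ is a union of cosets of its
stabiliser under translation. The order of this stabiliser thus divides $r!$,
and the length of the orbit of $Y$ is a multiple of $m$. So these sets can be
given values $\alpha(Y)\in\mathbb Z_m$ with $\alpha(Y+1)=\alpha(Y)+1$. Put
$\alpha(\varnothing)=0$.

Add to $S$ a set $R$ of $r-2$ new vertices and two further vertices $a_0,a_1$.
Give each $r$-set $Z$ the colour
\[
 c(Z)=\alpha(Z\cap S)+|Z\cap\{a_1\}|\in\mathbb Z_m,
\]
and declare sets of equal colour equivalent. For $i\in\{0,1\}$, let $p_i$ act as
$s\mapsto s+1$ on $S$ and as the identity on $R\cup\{a_i\}$. Every $r$-subset of
its domain meets $S$, so $p_i$ adds $1$ to all colours and is a partial
automorphism. All $m$ colours occur within $S$. Hence $c$ extends to a labelling
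of the classes of any EPPA-witness, and an automorphism $g_i$ extending $p_i$
adds $1$ to all colours there too.

Let $W$ consist of the vertices $w\notin R\cup S$ of the witness such that
$c(R\cup\{w,s\})=\alpha(\{s\})$ for all $s\in S$. Then $a_0\in W$ and $a_1\notin
W$. The map $g_i$ permutes $W\setminus\{a_i\}$, and cyclically permutes the $m$
fibres of the function $w\mapsto c(R\cup\{w,a_i\})$ on this set. So $m$ divides
both $|W|-1$ and $|W|$, a contradiction.

For tuples, give each tuple of the original structure the colour of its
underlying set, fix an enumeration of $R$, and read $R\cup\{x,y\}$ as the tuple
$(R,x,y)$ in the last paragraph.
\end{proof}

\end{document}
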